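\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A Short Proof of Levine's Bound\\ for the Rotor-Router Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf \large Introduction} \\

In internal diffusion-limited aggregation, particles leave the origin of $\Z^d$ one at a time, and each walks at random until it finds an empty site in which to settle. Lawler et al.\ (\cite{LBG}, 1992) proved that the settled particles form an approximate ball. Propp's rotor-router model removes the randomness by having each site send its visitors to its neighbors in a fixed cyclic order.

Levine (\cite{Levine}, 2004) analyzed a one-dimensional version in which the occupied interval gains $r$ sites when a particle escapes on the left, and $s$ sites when one escapes on the right. Confirming a conjecture of Propp, he proved that the endpoints $x$ and $y+s-1$ of the interval keep $x\sqrt s+y\sqrt r$ bounded, and that the limit points of this quantity lie in an explicit interval of length $r\sqrt s+s\sqrt r$. His proof traces the zigzag path of a particle, isolates a closed family of recurrent states, computes the dynamics on that family as a piecewise linear map of $\Z^3$, and verifies a quadratic invariant of the map. It also needs a lemma that both endpoints go to infinity, and it estimates the upper and lower bounds separately. We know of no other proof of the sharp bound.

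Our purpose is to replace this argument by a count of rotors. With $X=(1-x)/\sqrt r$ and $Y=y/\sqrt s$, we show that
$$ Y^2-X^2=\#\{\text{left-pointing rotors}\}-\#\{\text{right-pointing rotors}\}+\text{constant}. $$
The difference of the two counts is at most the length of the interval. Dividing by $X+Y$ gives both halves of Levine's bound, with the sharp constants. The argument needs no description of the paths or of the rotor configurations, and it applies to every initial state.

The invariant above is Levine's, up to an affine change, and the conservation law from which we derive it is well known. Quantities of the form ``weight of the particle plus weights of the rotors'' are the basic tool of Holroyd and Propp (\cite{HP}, 2010). Kleber (\cite{Kleber}, 2005) uses one to solve a related walk on a half-line, and Auger et al.\ (\cite{ACDE}, 2023) develop them on finite paths. Levine himself counts steps in a similar way to locate the center of mass \cite[Theorem 4.1]{Levine}. Our contribution is to observe that this law and the trivial bound on the number of rotors already give the whole theorem.

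In section 1, we define the model. In section 2, we obtain the invariant, and in section 3, we deduce the main result, Theorem~\ref{main}. Its proof is then complete; the remaining sections apply the same method to other results of \cite{Levine}.

In section 4, we give a short proof of Levine's classification of orbits, and we establish the formula he conjectured for the sequence of exits when $-4\le r-s\le 3$.

In section 5, we treat his theorem that $m$ particles in the plane cover a disc of radius proportional to $m^{1/4}$. An elementary count gives radius $\sqrt m/32$.

\section{\large Preliminaries}

For integers $a\le b$, the notation $[a,b]$ stands for $\{a,a+1,\dots,b\}$. The Euclidean norm is written $|\cdot|$.

Finitely many sites of $\Z^d$ are {\it occupied}, and each of these carries a rotor which cycles through the $2d$ coordinate directions in a fixed order. Particles start at the origin, one at a time. A particle at an occupied site takes one step in the direction of the rotor there, and that rotor then advances. The particle stops at the first unoccupied site it reaches, which we call its {\it exit site}.

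As in \cite{Levine}, every particle does stop. Otherwise the sites it visits infinitely often would form a finite nonempty set containing all neighbors of each of its points, and $\Z^d$ has no such subset.

\section{\large An invariant in one dimension}

Fix positive integers $r$ and $s$. A {\it state} is an occupied interval containing the origin, together with a label $L$ or $R$ at each of its sites giving the direction of the rotor. To match the coordinates of \cite{Levine}, we write the interval as $[x,\,y+s-1]$. A particle exits either on the left at $x-1$, in which case $x$ becomes $x-r$, or on the right at $y+s$, in which case $y$ becomes $y+s$. Newly occupied sites receive the label $R$.

Let $\ell$ and $\rho$ be the numbers of labels $L$ and $R$, and put
$$ X=\frac{1-x}{\sqrt r},\qquad Y=\frac{y}{\sqrt s}. $$
A left exit adds $\sqrt r$ to $X$, and a right exit adds $\sqrt s$ to $Y$. The number of occupied sites is
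\begin{equation}\label{length}
\ell+\rho=y+s-x=X\sqrt r+Y\sqrt s+s-1.
\end{equation}

\begin{lemma}\label{count}
A particle with exit site $p$ changes $\ell$ by exactly $p$.
\end{lemma}

\begin{proof}
Each step to the right turns an $R$ into an $L$, and each step to the left turns an $L$ into an $R$. So the change in $\ell$ equals the displacement of the particle. The new sites contribute no $L$.
\end{proof}

\begin{lemma}\label{invariant}
The quantity $I=Y^2-X^2-(\ell-\rho)$ is unchanged by the addition of a particle.
\end{lemma}

\begin{proof}
Write $\ell-\rho=2\ell-(\ell+\rho)$ and apply Lemma~\ref{count}. A left exit changes $\ell-\rho$ by
$$ 2(x-1)-r=X^2-(X+\sqrt r)^2, $$
and a right exit changes it by
$$ 2(y+s)-s=(Y+\sqrt s)^2-Y^2. $$
In each case this is also the change in $Y^2-X^2$.
\end{proof}

\section{\large The bound on the endpoints}

\begin{theorem}\label{main}
Start from any state, and let $\mu(t)$ be the value of $x\sqrt s+y\sqrt r$ after $t$ particles have been added. Then
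\begin{equation}\label{rate}
|\mu(t)-\sqrt s\,|\le \frac{r\sqrt s+s\sqrt r}{2}+O(1/t),
\end{equation}
where the implied constant depends on $r$, $s$ and the initial state. In particular $\mu$ is bounded, and for every $\epsilon>0$ and all sufficiently large $t$,
\begin{equation}\label{bounds}
-\frac{(r-2)\sqrt s+s\sqrt r+\epsilon}{2}<\mu(t)<\frac{(r+2)\sqrt s+s\sqrt r+\epsilon}{2}.
\end{equation}
\end{theorem}

\begin{remark}
Theorem 3.1 of \cite{Levine} is the boundedness of $\mu$ together with (\ref{bounds}), for recurrent initial states. The inequality displayed in its statement has $\sqrt r$ and $\sqrt s$ interchanged in the middle term and two signs misprinted on the left. We have given the form reached at the end of its proof.
\end{remark}

\begin{proof}
Put $S=Y+X$ and $D=Y-X$. Then $X\sqrt r+Y\sqrt s=aS+bD$, where $a=\frac12(\sqrt s+\sqrt r)$ and $b=\frac12(\sqrt s-\sqrt r)$. Since $|\ell-\rho|\le\ell+\rho$, Lemma~\ref{invariant} and (\ref{length}) give
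$$ |DS|=|I+\ell-\rho|\le aS+|b|\,|D|+C, $$
where $C=|I|+s-1$ does not depend on $t$. Each particle increases $S$ by at least $1$, so for large $t$ we have $S>|b|$ and
$$ |D|\le\frac{aS+C}{S-|b|}=a+O(1/t). $$
Multiplying by $\sqrt{rs}$ gives (\ref{rate}), because $\sqrt{rs}\,D=\mu(t)-\sqrt s$.
\end{proof}

\begin{remark}
If $\sqrt{r/s}$ is irrational, neither constant in (\ref{bounds}) can be improved. The two possible increments of $\mu$, namely $s\sqrt r$ and $-r\sqrt s$, agree modulo $W=r\sqrt s+s\sqrt r$. Modulo $W$, therefore, $\mu$ is an orbit of an irrational rotation, and its limit points cannot lie in an interval of length less than $W$.
\end{remark}

\section{\large Further results in one dimension}

By (\ref{length}), the definition of $I$ can be rewritten as
\begin{equation}\label{ell}
2\ell=Y(Y+\sqrt s)-X(X-\sqrt r)+s-1-I.
\end{equation}
Both results of this section follow from this formula.

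\subsection{\normalsize Orbits}

Following \cite{Levine}, call a state {\it recurrent} if $y\ge0$ and its labels read $R^iL^jR^s$ from left to right, for some $i,j\ge0$. Such a state is determined by $x$, $y$ and $\ell$, and it satisfies $0\le \ell\le y-x$. Levine uses the coordinate $z=y-\ell$ and the invariant
$$ g=sx^2-ry^2+(r-2)sx+rsy-2rsz, $$
which equals $rs^2-s-rsI$. The next statement is therefore his Theorem~2.8.

\begin{theorem}\label{orbits}
Let $\sigma$ and $\sigma'$ be recurrent states with $x\equiv x'\pmod r$ and $y\equiv y'\pmod s$. One of them can be reached from the other by adding particles if and only if $I=I'$.
\end{theorem}

\begin{proof}
We first check that adding a particle preserves recurrence. If the particle exits on the left, its last step from each site it visited was to the left. So it overwrites a prefix of $R^iL^jR^s$ with $R$'s, after which $R^r$ is prepended. If it exits on the right, it overwrites a suffix with $L$'s, after which $R^s$ is appended. This suffix contains the origin, and hence contains the old block $R^s$. In both cases the new state is recurrent.

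The condition $I=I'$ is necessary by Lemma~\ref{invariant}. Suppose that it holds. The quantity $y/s-x/r$ increases by $1$ with each particle, and its values for $\sigma$ and $\sigma'$ differ by an integer. After adding particles to one of the states, we may assume that these values agree, and we must then show that $\sigma=\sigma'$.

If $x=x'$, then $y=y'$, and $\ell=\ell'$ by (\ref{ell}). Otherwise we may name the states so that $x'\le x-r$ and $y'\le y-s$. Then $X'\ge X+\sqrt r$ and $0\le Y'\le Y-\sqrt s$, so (\ref{ell}) gives
$$ 2\ell'\le (Y-\sqrt s)Y-(X+\sqrt r)X+s-1-I=2\ell-2(y-x+1)<0, $$
which is impossible.
\end{proof}

\subsection{\normalsize The sequence of exits}

Set
$$ \alpha=\frac{\sqrt s}{\sqrt r+\sqrt s},\qquad \beta=\frac12-\frac{1-\alpha}{r}. $$

\begin{prop}\label{sturmian}
Suppose that $-4\le r-s\le3$, and start from the state with $x=y=0$ and all labels $R$. Then exactly $\floor{t\alpha+\beta}$ of the first $t$ particles exit on the left.
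\end{prop}

\begin{remark}
The sequence of exits is thus Sturmian with slope $\alpha$ and intercept $\beta$, except when $r=s$ or $\{r,s\}=\{1,4\}$, in which cases $\alpha$ is rational and the sequence is periodic. Apart from these periodic cases, this is Conjecture 1(i) of \cite{Levine}. The case $r=2$, $s=1$ is Proposition~3.2 there.
\end{remark}

\begin{proof}
By Lemma~\ref{count}, a left exit requires $\ell+x-1\ge0$. A right exit requires $\ell+y+s\le y+s-x$, since every $L$ lies in the old interval. So the next exit is on the left exactly when the integer $n=\ell+x-1$ is nonnegative. Here $I=s-1/r$, and (\ref{ell}) gives
$$ \Bigl(Y+\frac{\sqrt s}2\Bigr)^2-\Bigl(X+\frac{\sqrt r}2\Bigr)^2=2n+\eta,
\qquad \eta=1-\frac1r+\frac{s-r}4. $$
We have $\eta<2$ because $s-r\le4$, and $\eta\ge0$ because $r-s\le\min(3,r-1)\le4(r-1)/r$. Hence $n\ge0$ if and only if $Y+\frac12\sqrt s\ge X+\frac12\sqrt r$. Equivalently, $\theta\ge1-\alpha$, where
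$$ \theta=\frac12+\frac{Y-X}{\sqrt r+\sqrt s}. $$
Initially $\theta=\beta\in[0,1)$. A left exit adds $\alpha-1$ to $\theta$, and a right exit adds $\alpha$, so $\theta$ remains in $[0,1)$. After $t$ particles, $\theta$ equals $t\alpha+\beta$ minus the number of left exits, and the result follows.
\end{proof}

\section{\large Discs in two dimensions}

We now start with no occupied sites in $\Z^2$, and let each particle occupy only its exit site. The cyclic order and the initial direction of each rotor are arbitrary. Let $A$ be the set occupied by the first $m\ge1$ particles.

Theorem 4.6 of \cite{Levine} says that for fixed $\epsilon>0$ and large $m$, the set $A$ contains all sites in the open disc of radius $(8m/(3e^{6+\epsilon}))^{1/4}$ about the origin. Stronger conclusions are known. Fey-den Boer and Redig (\cite{FR}, 2008) obtained a diamond of radius proportional to $\sqrt m$ by comparison with sandpiles, and Levine and Peres (\cite{LP09}, 2009) obtained a disc of radius $\sqrt{m/\pi}-O(\log m)$ using Green's function estimates. The proof below reaches the order $\sqrt m$ without sandpiles, Green's functions or the abelian property.

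A function is {\it subharmonic} at a site if its value there is at most the average of its values at the four neighbors. The following lemma is a one-sided form of the weight arguments of \cite{LP05} and \cite{HP}.

\begin{lemma}\label{mean}
If $h:\Z^2\to[0,\infty)$ is subharmonic at every site of $A$, then $m\,h(0)\le4\sum_{p\in A}h(p)$.
\end{lemma}

\begin{proof}
Add up $h(p')-h(p)$ over all steps $p\to p'$ of all the particles. The sum telescopes to $\sum_{p\in A}h(p)-m\,h(0)$. Every step starts in $A$. The steps from a given $p\in A$ split into full turns of the rotor, each contributing at least $0$, and at most three further steps, each contributing at least $-h(p)$. So the sum is at least $-3\sum_{p\in A}h(p)$.
\end{proof}

Define $\varphi(0)=6$, and $\varphi(p)=(|p|^2-\frac12)^{-1/2}$ for $p\ne0$. The shift by $\frac12$ is borrowed from $\log(|p|^2-\frac12)$, a folklore Lyapunov function for planar random walk.

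\begin{lemma}\label{barrier}
The function $\varphi$ is subharmonic at every $p\ne0$.
\end{lemma}

\begin{proof}
If $|p|=1$, then $\varphi(p)=\sqrt2<\varphi(0)/4$. If $|p|>1$, put $c=|p|^2-\frac12$. The values of $\varphi^{-2}$ at the neighbors of $p=(p_1,p_2)$ are $c+1\pm2p_1$ and $c+1\pm2p_2$. Their product is
$$ \bigl((c+1)^2-4p_1^2\bigr)\bigl((c+1)^2-4p_2^2\bigr)\le\bigl((c+1)^2-2|p|^2\bigr)^2=c^4. $$
So the geometric mean of $\varphi$ over the neighbors is at least $c^{-1/2}=\varphi(p)$, and therefore so is the arithmetic mean.
\end{proof}

\begin{theorem}\label{disc}
For every $m\ge1$, the set $A$ contains all sites $q$ with $|q|\le\sqrt m/32$.
\end{theorem}

\begin{remark}
For $m\ge2^{20}$ this radius is at least $m^{1/4}$, which exceeds Levine's radius.
\end{remark}

\begin{proof}
Suppose $q\notin A$; in particular $q\neq0$. By Lemma~\ref{barrier}, we may apply Lemma~\ref{mean} to $h(p)=\varphi(p-q)$. For each $j\ge1$ there are $8j$ sites at $\ell^\infty$-distance $j$ from $q$, and $h\le\sqrt2/j$ on them. Let $J=\sqrt{m/8}$, and split $A$ according to whether $j\le J$ or $j>J$. This gives
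$$ \frac{m}{|q|}<m\,h(0)\le4\sum_{p\in A}h(p)\le4\Bigl(8\sqrt2\,J+\frac{\sqrt2\,m}{J}\Bigr)=32\sqrt m. $$
Hence $|q|>\sqrt m/32$.
\end{proof}

\end{document}
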